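# Unit-Monge distance multiplication with feedback: Planar networks in near-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Tiskin, the distance product of two implicit simple unit-Monge matrices of size $n$ can be computed in time $O(n\log n)$. In terms of shortest paths, such a product joins two planar regions whose common boundary is crossed only once. We consider the general situation, where any number of regions are joined in any planar pattern, and paths may pass back and forth between them. For a network of unit-Monge matrices of total size $N$, we obtain the boundary distance matrix in time $O(N\log N)$, and on the word RAM in time $O(N\log N/\log\log N)$. We then drop the unit condition. For nonnegative real Monge matrices of total implicit size $M$, the result has implicit size $O(M\log M)$, and can be computed in time $O(M\log^3M)$. All the algorithms are deterministic.

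## 1 Introduction

The distance product of matrices $A$, $B$ is given by $(A\odot B)(i,k)=\min_j\bigl(A(i,j)+B(j,k)\bigr)$. Tiskin [1, 2] proved that two simple unit-Monge matrices of size $n$, each represented by a permutation, can be multiplied in time $O(n\log n)$. This theorem drives his approach to semi-local string comparison. It has been extended to Monge matrices of sparse density by Gawrychowski, Gorbachev and Kociumaka [3], and to periodic matrices by Gaevoy, Zolotov and Tiskin [4].

In all these results, paths run one way: through the first factor, across the common boundary, and through the second factor. This is so in an alignment dag. In a general planar graph, however, a shortest path may cross a common boundary of length $n$ as many as $\Theta(n)$ times. Abboud et al. [5] showed that unit-Monge matrices also describe distances in unweighted planar graphs, but remarked that they were unable to exploit fast multiplication there. The methods of [5, 6, 7] handle one source at a time, and so need at least quadratic time for the whole matrix. The multiple-source algorithms of [8, 9, 10] need an explicit planar graph, which may itself be of quadratic size.

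We remove the one-way assumption, replacing the product of two factors by an arbitrary planar network of factors.

- A network of unit-Monge matrices of total size $N$ can be evaluated in time $O(N\log N)$, and on the word RAM in time $O(N\log N/\log\log N)$ (Theorems 3.5, 3.6). Tiskin's theorem is the special case of two factors without feedback.
- A network of nonnegative real Monge matrices of total implicit size $M$ has a value of implicit size $O(M\log M)$, computable in time $O(M\log^3M)$ (Theorem 4.4).

Section 2 defines the matrices and their networks. Sections 3 and 4 treat the unit and the general case, respectively. Section 5 gives two applications.

## 2 Preliminaries

### 2.1 Notation

Our notation follows [1]. Half-integers carry hats, $i^\pm=i\pm\frac12$, and $[i:j]$ is the set of integers from $i$ to $j$. The distribution and density matrices are

$$D^\Sigma(i,j)=\sum_{\hat\imath>i,\ \hat\jmath<j}D(\hat\imath,\hat\jmath),$$

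$$A^\square(\hat\imath,\hat\jmath)=A(\hat\imath^+,\hat\jmath^-)-A(\hat\imath^-,\hat\jmath^-)-A(\hat\imath^+,\hat\jmath^+)+A(\hat\imath^-,\hat\jmath^+).$$

We call $(\hat\imath,\hat\jmath)$ a *cell*, with *corners* $(\hat\imath^\pm,\hat\jmath^\pm)$. A matrix is *Monge* if its density is nonnegative. The *simple unit-Monge* matrices are the matrices $P^\Sigma$, where $P$ is a permutation matrix. Among them, $I^\Sigma(i,j)=\max(j-i,0)$ is the identity for $\odot$, and is elementwise the smallest. From one element of $P^\Sigma$, an adjacent element is obtained in time $O(1)$ by inspecting one nonzero of $P$. This is an *incremental query*.

### 2.2 Disc matrices

To allow feedback, a factor must give the distances between all of its boundary nodes.

**Definition 2.1.** Place $n$ nodes clockwise on a circle, indexed by $[0:n]$, where $0$ and $n$ denote the same *base node*. A matrix $A$ on these nodes is a *disc matrix* of size $n$ if its diagonal is zero and

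$$A(a,d)+A(b,c)\le A(a,c)+A(b,d)\tag{1}$$

whenever $a,b,c,d$ occur in this cyclic order, with consecutive ones allowed to coincide.

The cases $b=c$ and $d=a$ give the triangle inequality. No symmetry is assumed.

*Gap* $\hat\imath$ lies between nodes $\hat\imath^-$ and $\hat\imath^+$. Its *width* is $A(\hat\imath^-,\hat\imath^+)+A(\hat\imath^+,\hat\imath^-)=A^\square(\hat\imath,\hat\imath)$. The sum of the widths is the *perimeter*.

For $\hat\imath\ne\hat\jmath$, the number $-A^\square(\hat\imath,\hat\jmath)$ is nonnegative by (1). We regard it as the weight of a *seaweed* with source $\hat\imath$ and target $\hat\jmath$. Every row and column of $A^\square$ sums to zero, so the weight leaving a gap and the weight entering it both equal its width.

Let $K(i,j)$ be the weight of the seaweeds passing over both $i$ and $j$ in the direction from $i$ to $j$. These have source $<i$ and target $>j$ when $i\le j$, and source $>i$ and target $<j$ when $i\ge j$.

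**Lemma 2.2.** *For a disc matrix $A$, with $f(i)=A(i,0)$ and $g(j)=A(0,j)$, we have*

$$A(i,j)=f(i)+g(j)-K(i,j).\tag{2}$$

*Conversely, take any nonnegative seaweed weights balanced at every gap, and any $f$, $g$ vanishing at the base node with $f(i)+g(i)=K(i,i)$. Then (2) defines a disc matrix with these seaweeds.*

*Proof.* By telescoping, $A^{\square\Sigma}(i,j)=A(i,j)-f(i)-g(j)$. Since rows and columns sum to zero, $A^\square$ has the same sum over $\hat\imath>i,\hat\jmath<j$ as over $\hat\imath<i,\hat\jmath>j$. One of these quadrants avoids the diagonal, so the sum is $-K(i,j)$.

Conversely, the same computation shows that (2) has the prescribed density. The left side of (1) minus its right side is the sum of $A^\square$ over the rows between $a$, $b$ and the columns between $c$, $d$. This sum has no diagonal term, so it is nonpositive. ∎

The *implicit representation* of $A$ consists of $f$, $g$ and the nonzeros of $A^\square$.

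A *unit* disc matrix has integer entries and all widths at most 1. Equivalently, it is integer and $A^\square=I-P$ for a permutation matrix $P$, whose fixed points are the gaps of width 0. Such matrices are essentially the cyclic rank matrices of positroids [11, 12]. Since $K=P^\Sigma-I^\Sigma$, they support incremental queries. In particular, the base node can be moved in time $O(n)$.

Any integer disc matrix can be *blown up* into a unit one, whose size is at most the original size plus the perimeter. Replace each gap of width $w\ge1$ by $w$ gaps. Replace each seaweed of weight $c$ by a *bundle* of $c$ parallel seaweeds, with consecutive sources and consecutive targets. At the new nodes put $f(i)=0$ and $g(i)=K(i,i)$. By (2), the entries between the old nodes are unchanged.

### 2.3 Planar networks

**Definition 2.3.** A *planar network* is a finite set of topological discs, called *tiles*, drawn inside a circle and having a connected union. Each tile has nodes on its boundary, and carries a disc matrix on these nodes. Tiles meet each other and the circle only at nodes. The nodes on the circle are the *terminals*. Every matrix entry is regarded as an arc of that length, and we assume that there is no negative cycle. The *value* of the network is the matrix of distances between the terminals.

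A network is given by the implicit representations of its matrices and the cyclic orders around its nodes. To *evaluate* it is to compute the implicit representation of its value.

**Lemma 2.4.** *The value of a planar network is a disc matrix.*

*Proof.* Draw the arcs within their tiles, so that two arcs cross only when their ends alternate. For distinct terminals $a,b,c,d$ in cyclic order, shortest paths from $a$ to $c$ and from $b$ to $d$ must meet. If they share a node, exchange their remaining parts there. Otherwise they contain crossing arcs of one tile, and we exchange the heads of these arcs, using (1). The total length does not increase. The degenerate cases of (1) follow from the triangle inequality. ∎

**Example 2.5.** Let $P$ be a permutation matrix of size $n$. Take a tile with top nodes $p_0,\dots,p_n$ and bottom nodes $q_0,\dots,q_n$, where $p_0=q_0$ and $p_n=q_n$. Let the seaweeds go down according to $P$, and up according to $I$. Put $f=0$ and $g(p_i)=g(q_i)=i$. By (2), the top-to-bottom block of this unit disc matrix is $P^\Sigma$, and the other three blocks are $I^\Sigma$.

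Now stack the tiles for $P_A$ and $P_B$. A top-to-bottom path uses an entry of $P_A^\Sigma$, and later one of $P_B^\Sigma$. Its other arcs are bounded below by $I^\Sigma$. The top-to-bottom block of the value is therefore $P_A^\Sigma\odot P_B^\Sigma$.

## 3 Unit-Monge networks

The multiplication algorithm of [1] deletes zero rows and columns to obtain half-sized subproblems, and combines their solutions by walking along a separating path. We borrow both devices. With feedback, however, the subproblems depend on one another. We therefore solve them in sequence, cutting each one out of the current matrix and pasting its solution back before turning to the next.

### 3.1 Cutting

Let $A$ be a unit disc matrix of size $n$, and let $0<s<n$. Throughout this section, $x,x'$ range over $[0:s]$, and $y,y'$ over $[s:n]$.

Let $t=K(s,s)$. There are $t$ *outgoing* seaweeds, with source $<s$ and target $>s$, and $t$ *incoming* ones. We introduce a *rail* of new nodes $r_0,\dots,r_t$, and two unit disc matrices:

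- the *inner* matrix $B$, on the nodes $0,\dots,s,r_t,\dots,r_0$;
- the *outer* matrix $C$, on the nodes $0,r_0,\dots,r_t,s,\dots,n-1$.

The gaps between $0$ and $r_0$, and between $s$ and $r_t$, are fixed points. The outgoing seaweed with the $z$-th largest target is split at the gap between $r_{z-1}$ and $r_z$, into a seaweed of $B$ and a seaweed of $C$. The incoming seaweed with the $z$-th largest source is split at the same gap. The other seaweeds are unchanged. We keep $f$, $g$ on the old nodes, and put $f(r_z)=0$, $g(r_z)=z$.

The cut takes time $O(n)$, and $B$ has size at most $2s+2$. Let

$$\rho(y)=K(y,s),\qquad \gamma(y)=K(s,y).$$

We call $r_{\rho(y)}$ and $r_{\gamma(y)}$ the *entry gate* and the *exit gate* of $y$.

**Lemma 3.1.**

(a) *We have $B(x,x')=A(x,x')$ and $C(y,y')=A(y,y')$. Matrices $B$, $C$ agree on their common nodes, and their entry from $r_z$ to $r_{z'}$ is $\max(z'-z,0)$.*

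(b) *We have $C(y,r_z)=f(y)+\max(z-\rho(y),0)$ and $C(r_z,y)=\max(\gamma(y)-z,0)+g(y)-\gamma(y)$.*

(c) *We have $A(y,x)=f(y)+B(r_{\rho(y)},x)$ and $A(x,y)=B(x,r_{\gamma(y)})+g(y)-\gamma(y)$.*

(d) *In the network formed by $B$ and $C$, all the entries of $A$, $B$ and $C$ are distances.*

*Proof.* Counting the seaweeds that pass over each pair of nodes gives

$$K_B(x,x')=K(x,x'),\qquad K_C(y,y')=K(y,y'),$$
$$K_B(r_z,r_{z'})=K_C(r_z,r_{z'})=\min(z,z'),$$
$$K_C(y,r_z)=\min(z,\rho(y)),\qquad K_C(r_z,y)=\min(z,\gamma(y)),$$
$$K_B(r_{\rho(y)},x)=K(y,x),\qquad K_B(x,r_{\gamma(y)})=K(x,y).$$

Nodes $0$ and $s$ have the same counts as $r_0$ and $r_t$. Thus $B$, $C$ are disc matrices by Lemma 2.2, and (a)–(c) follow from (2).

Since $B$, $C$ agree on their common nodes and obey the triangle inequality, a shortest path needs at most one arc of each, and only one arc if its ends lie in the same tile. By (b), an arc between $y$ and the rail can be rerouted through the appropriate gate of $y$ at no cost. Hence (d) follows from (c). ∎

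### 3.2 Pasting

A *link* is an interval $[a:b]$ of nodes with $a<b$. A family of links is *laminar* if any two are nested or have no gap in common. To *close* such a family, we

1. add arcs of length zero in both directions between the ends of each link;
2. take the resulting distances;
3. delete the nodes strictly inside any link, and merge the ends of each link.

The links can be drawn outside the tile without crossings, so the result is a disc matrix by Lemma 2.4. The widths of the surviving gaps cannot grow, so a unit matrix remains unit.

A family can be closed in stages, provided that no link is closed before those inside it. A link that shrinks to one node, or becomes equal to another link, is dropped.

**Lemma 3.2.** *Suppose that all the links lie within $[0:s]$. Let $A'$, $B'$ result from closing them in $A$ and in the inner matrix $B$, respectively.*

(i) *Given $A$ and $B'$, matrix $A'$ can be computed in time $O(n)$.*

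(ii) *If the only link is $[0:s]$, then $A'$ can be computed from $A$ alone in time $O(n)$.*

*Proof.* Let $D$ be the distances on $[0:s]$ given by the links and the entries $A(x,x')$. By the triangle inequality,

$$A'(u,v)=\min\Bigl(A(u,v),\ \min_{x,x'}\bigl(A(u,x)+D(x,x')+A(x',v)\bigr)\Bigr).\tag{3}$$

The same formula holds for $B'$, with the same $D$. Substituting Lemma 3.1(c), we obtain, for surviving $x$, $x'$,

$$A'(x,x')=B'(x,x'),\qquad A'(y,x)=f(y)+B'(r_{\rho(y)},x),$$
$$A'(x,y)=B'(x,r_{\gamma(y)})+g(y)-\gamma(y),\qquad A'(y,y')=\min\bigl(A(y,y'),E(y,y')\bigr),$$

where

$$E(y,y')=f(y)+B'(r_{\rho(y)},r_{\gamma(y')})+g(y')-\gamma(y').$$

Matrix $E$ allows one route absent from (3), namely along the rail from gate to gate. That route is a path in $C$, so it is no shorter than $C(y,y')=A(y,y')$.

As $y$ runs from $s$ to $n$, each gate moves from $r_t$ to $r_0$, by at most one node per step. Therefore $E^\square$, and the densities of the first three blocks of $A'$, are blocks of $B'^\square$ with zero rows and columns inserted. The formulas also give the row and column of the base node.

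It remains to find the density of $A'$ on the square $[s:n]^2$. There $A'=A-\max(\delta,0)$, where

$$\delta(y,y')=A(y,y')-E(y,y')=\gamma(y')-B'(r_{\rho(y)},r_{\gamma(y')})-K(y,y').\tag{4}$$

The gain $A-A'$ is zero on the diagonal. We claim that it cannot decrease as we move away from the diagonal. For $s<y\le y'$, inequality (1) for the nodes $y-1,y,y',x$ gives

$$A(y-1,y')-A(y-1,x)\ \ge\ A(y,y')-A(y,x).$$

So every route in (3) gains at least as much at $(y-1,y')$ as at $(y,y')$. The other three directions use (1) for $(x',y,y',y'+1)$ when $y\le y'$, and for $(y,y+1,x,y')$ and $(y,x',y'-1,y')$ when $y\ge y'$.

The points with $\delta>0$ thus form two staircase regions: a region $U$ at the top right of the square, and another at the bottom left.

We trace the boundary of $U$ by a walk from the top-left cell to the bottom-right cell. The walk moves down if the bottom-right corner of its cell is in $U$, or if the cell is in the last column. Otherwise it moves right. The bottom-left corner of its cell is always outside $U$. The top-right corner is in $U$, unless the cell is in the first row or the last column. Hence the walk visits every cell with corners both inside and outside $U$. A symmetric walk traces the other region. Both walks maintain $\delta$ at the four current corners by incremental queries.

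In a visited cell, we compute $A'^\square=A^\square-\max(\delta,0)^\square$ directly. Any other cell has either $\delta\le0$ at all its corners, so that $A'^\square=A^\square$, or $\delta>0$ at all its corners, so that $A'^\square=E^\square$. The recorded walks tell us in time $O(1)$ which case applies to each of the $O(n)$ nonzeros of $A^\square$ and $E^\square$. This proves (i).

For (ii), formula (3) gives $A'=\min(A,E)$ with

$$E(y,y')=\min\bigl(A(y,0),A(y,s)\bigr)+\min\bigl(A(0,y'),A(s,y')\bigr).$$

The two minima are tabulated in time $O(n)$, we have $E^\square=0$, and the same walks apply. ∎

### 3.3 Network evaluation

**Lemma 3.3.** *Consider a laminar family within an interval of $s$ gaps, and let $2\le k\le s$. In time $O(s)$, we can find a sequence of $O(k)$ operations that closes the family. Each operation is either a* call, *closing links within an interval of at most $s/k$ current gaps, or the closing of a* single link *with no link left inside it. No gap takes part in two calls, or in two single links.*

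*Proof.* There are fewer than $2s$ links. Visit them in postorder. *Select* a link if more than $s/k$ of its gaps lie outside the links selected earlier, and say that it *owns* those gaps. The whole interval owns the gaps left at the end. Fewer than $k$ links are selected.

The gaps of one owner are divided among its unselected children, each holding at most $s/k$ of them, and individual gaps. Combine these parts greedily, from left to right, into intervals of at most $s/k$ gaps. Two successive intervals together exceed $s/k$, so there are $O(k)$ intervals over all the owners.

For each owner in turn, schedule a call on each of its intervals. Then, if the owner is a selected link, schedule its closing. ∎

**Algorithm 3.4 (Link closing).**

***Input:*** a unit disc matrix of size at most $2s+2$; a laminar family within a proper interval $[0:s]$.

***Output:*** the matrix obtained by closing the family.

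***Description.*** Recursion on $s$.

*Recursion base: $s=1$.* If there is a link, apply Lemma 3.2(ii).

*Recursive step: $s>1$.* Obtain the operations of Lemma 3.3 with $k=2$. For each operation in order:

1. Move the base node to the start of its interval, and cut along the interval.
2. Close its links in the inner matrix, recursively for a call, or by Lemma 3.2(ii) for a single link.
3. Update the current matrix by Lemma 3.2(i).

***Cost analysis.*** Apart from its recursive calls, a step takes time $O(s)$. The calls have lengths at most $s/2$, with sum at most $s$. The total time is $O(s\log s)$.

**Theorem 3.5.** *A planar network of unit disc matrices of total size $N$ can be evaluated in time $O(N\log N)$. The same holds for integer disc matrices whose sizes and perimeters sum to $N$.*

*Proof.* After a blow-up, we may assume that all the matrices are unit. Take a spanning tree of the incidence graph between tiles and nodes. For each incidence outside the tree, give the tile a private copy of the node, joined to the original by arcs of length zero in both directions.

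Without these joins, the tiles are attached to one another in a tree-like way. Walk around their union, starting on the outer side of a terminal. The walk passes each gap once. We treat each visit to a node as a separate index.

The distances between these indices form a unit disc matrix, whose permutation is the union of the tiles' permutations. Indeed, when two disc matrices are attached at one node, take that node as the base of both. Then (2), with the block-diagonal permutation, gives $f(i)+g(j)$ between the two parts, as required. The claim follows by attaching one tile at a time. The vectors $f$, $g$ are found in time $O(N)$ by a traversal of the tree. We append one zero-length fixed gap, so that the whole walk becomes a proper interval.

The joins are non-crossing curves outside the union, and they do not separate any terminal from the circle. They therefore form a laminar family of links, and every terminal has a visit that is not strictly inside any link.

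Close this family by Algorithm 3.4. Finally, restrict the result to the terminals. This adds up consecutive rows and columns of the density, and takes time $O(N)$ by bucket sorting. ∎

### 3.4 A speedup on the word RAM

Tabulating small blocks is a classical technique of Arlazarov et al. [13], used in [1] for seaweed combing. We apply it to the walks of Lemma 3.2.

We assume a word RAM whose words have $\Omega(\log N)$ bits and can hold any distance. We need the following theorem of Pătraşcu and Thorup [14]: a set of $\log^{O(1)}N$ word-sized integers supports insertion, deletion, rank and select deterministically in time $O(1)$.

**Theorem 3.6.** *On the word RAM, the time in Theorem 3.5 can be reduced to $O(N\log N/\log\log N)$.*

*Proof.* Run Algorithm 3.4 with $k=\lceil\sqrt{\log N}\rceil$ while $s$ is at least this value, and with $k=2$ below it. The lower levels of the recursion cost $O(N\log\log N)$ in total. There are $O(\log N/\log\log N)$ upper levels.

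It is enough to implement an upper step on a matrix of size $n$ in time $O(n)$. By Lemma 3.3, this follows if cutting and pasting along an interval of $s$ current gaps takes amortised time $O(s+n/k)$.

*Representation.* During a step, the gaps are never renumbered. A deleted gap stays in place as a zero-length fixed point, and the other gaps are kept in a linked list. Instead of $f$, $g$, we store the gap lengths $A(i,i+1)$. For any base node, (2) gives

$$g(i+1)-g(i)=A(i,i+1)-K(i,i)+K(i,i+1).$$

So $f$, $g$ can be recovered on an interval starting at the base, in time proportional to its number of current gaps.

Call a string of $O(k\log k)$ bits *short*. All the functions of short strings used below can be tabulated in time $o(N)$.

Divide the gaps into *groups* of $k$ consecutive ones. For each group, keep in the structure of [14] the set of groups containing the targets of its seaweeds. Keep also a short string giving, for each seaweed, the rank of its target's group and the offset within that group. Store the inverse permutation in the same way. In amortised time $O(1)$, we can now

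- read one seaweed;
- compare all $k$ targets with a given group, learning for each whether it is before the group, after it, or at which offset inside it;
- redirect any subset of the $k$ seaweeds to given offsets in one group.

A redirection inserts at most one key. The deletion of a key that falls out of use is charged to its insertion.

*Cutting.* Read the seaweeds with an end in the interval. The sources of the incoming seaweeds will be called *special rows*, and the targets of the outgoing ones *special columns*. Mark them in bit masks, one pair per group, and scan the groups to sort them. This gives $B$ in time $O(s+n/k)$.

*Pasting.* By (4), $\delta$ changes by $O(1)$ between adjacent points. It is nonnegative on the border of the square, where $E=A'$. Thus every cell of a walk has a corner with $\delta\ge0$ and a corner with $\delta\le0$, and its four corner values are $O(1)$.

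A walk enters each row and column once. The $O(s)$ moves that enter a special row or column are made individually, with incremental queries to $B'$. In any other move, only the term $K$ in (4) changes. Its change depends only on the relative order of the base node, the current cell, and the nonzero in the entered row or column.

Consider a run of such moves inside one *micro-block*, the product of a row group and a column group. Compare the targets of its rows with the column group, the sources of its columns with the row group, and both with the group of the base node. The results, the bit masks, the relative positions of these groups and of the base, and the state of the walk form a short string. One table lookup gives the end of the run, and all the nonzeros of the new permutation in its cells. A walk consists of $O(s+n/k)$ runs and individual moves.

After both walks have finished, we write these nonzeros by two redirections per run. We also write the $O(s)$ nonzeros inherited from $B'$. Those coming from $E^\square$ lie in special rows, where the positions of the walks have been recorded. All the other nonzeros of the new permutation are already in place. Obsolete ones disappear by being overwritten.

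Finally, gap lengths inside the interval are read from $B'$. Outside it, a length changes only when the gap's width drops from 1 to 0. A walk detects this in a diagonal cell, and we handle it individually. It happens at most once per gap during the step. ∎

## 4 General Monge networks

The bound of Theorem 3.5 grows with the perimeters, and hence with the magnitude of the entries. We now measure a network by its *implicit size* $M$, the total number of nodes and density nonzeros in its matrices. For the product of two matrices, this is the parameter used in [3].

Chang et al. [6] represented a unit-Monge matrix by a sparse nonplanar graph. Das et al. [10], following Klein [8], computed multiple-source shortest paths in a planar graph by recursion on the sources and contraction of common subtrees. We use cutting to build a sparse graph whose crossings are controlled well enough for the recursion of [10] to apply.

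Throughout this section, the entries are nonnegative and arithmetic has unit cost. Until the last paragraph, we take the entries to be integers of arbitrary magnitude.

### 4.1 Rail graphs

**Lemma 4.1.** *In time $O(M\log^2M)$, we can build a directed graph $H$ with $O(M\log M)$ arcs, drawn inside the circle, with the following properties.*

(a) *It has nonnegative lengths, and contains the nodes of the network at their original distances.*

(b) *Its arcs are* rail arcs *and* chords. *Rail arcs cross nothing, and every cycle of rail arcs has positive length.*

(c) *Two crossing chords $a\to c$, $b\to d$ have four distinct ends. There are paths from $a$ to $d$ and from $b$ to $c$, with at most one chord each, whose total length is at most that of the two chords.*

*Proof.* Think of each tile as blown up, but store whole bundles instead of individual seaweeds.

*Pieces.* Take a balanced binary hierarchy of intervals on the original gaps of a tile. Given the matrix for an interval, cut it along the first half, and then cut the outer matrix along the second half. Continue recursively with the two inner matrices.

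The matrix left over after the two cuts is a *piece*, and so is the inner matrix of a single original gap. A piece has at most three rails and at most three original nodes. By induction on Lemma 3.1(d), the entries of the tile and of all its pieces are distances in the network of these pieces.

*Retained nodes.* A bundle occupies consecutive gaps on every rail that it crosses. We *retain* the original nodes, the ends of the rails, and the rail nodes at which the range of a bundle begins or ends. A bundle crosses at most two rails per level, so $O(M\log M)$ nodes are retained.

Call an arc *clean* if its tail is not strictly inside the source range of a bundle, and its head is not strictly inside the target range of a bundle. The original arcs are clean. When a cut separates the ends of a clean arc, Lemma 3.1(b, c) replaces it by two arcs meeting at a gate. The relevant number $\rho(y)$ or $\gamma(y)$ counts whole bundles. So the gate is retained, and both new arcs are clean. The retained nodes therefore suffice to realise all the original distances.

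*Arcs.* Join consecutive retained nodes of a rail by rail arcs in both directions. The round trip between $r_z$ and $r_{z'}$ has length $|z-z'|$, which gives (b). In each piece, add the following chords, with lengths given by its matrix:

- both chords between each original node and every other retained node;
- for each rail, and each retained node $y$ on an older rail, chords from $y$ to the retained nodes nearest to its entry gate on either side, and chords to $y$ from those nearest to its exit gate.

There are $O(M\log M)$ arcs. By Lemma 3.1(a, b), every entry of a piece between retained nodes is the length of a path with at most one chord. Draw the chords within their pieces, so that they cross only when their ends alternate. Then (c) follows from (1).

Each cut needs $f$, $g$, $\rho$, $\gamma$ only at the retained nodes. These values and the chord lengths are obtained by sorting the bundles and taking prefix sums of their weights, in total time $O(M\log^2M)$.

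*Nonnegativity.* Within the graph of one tile, let $\varphi(v)$ be the least distance to $v$ from an original node. It is found by one pass up and one pass down the tree of pieces, relaxing in each piece the rails, the chords, and the rails again. Since the entries are nonnegative, $\varphi=0$ at the original nodes. Adding $\varphi(u)-\varphi(v)$ to the length of every arc $u\to v$ gives (a), and preserves (b) and (c). ∎

### 4.2 Canonical paths

Let the terminals be $0,\dots,m$, where $m$ and $0$ coincide. On a slightly larger circle, place *sources* $u_0,\dots,u_m$. Join each $u_i$ to terminal $i$ by an uncrossed chord of length zero.

We compare paths first by length, and then by their number of chords. In this order, every cycle is positive. An arc is *tight* for a source if it ends a shortest path from that source.

Fix an order on the arcs, with all the rail arcs before all the chords. For a given source, the *parent arc* of a node is the first tight arc entering it. Following parent arcs backwards defines the *canonical path* $\Pi_i(v)$ from $u_i$ to a non-source node $v$.

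**Lemma 4.2.** *Canonical paths are simple curves. Two canonical paths to the same node meet exactly in a common final part.*

*Proof.* Suppose that a shortest path has two crossing chords. Lemma 4.1(c) turns it into a walk with the same ends and a closed walk, without increasing the total. The closed walk is positive, which is a contradiction.

Now let $w$ be the first node of the longest common final part of $\Pi_i(v)$ and $\Pi_j(v)$, where $i\ne j$. The paths enter $w$ by different arcs $e$ and $e'$. By the parent rule, these two arcs cannot both be tight for both sources. Hence the paths share no node before $w$.

Suppose that, before they merge at $w$, a chord $a\to c$ of the first path crosses a chord $b\to d$ of the second. Lemma 4.1(c) gives walks

$$u_i\leadsto a\leadsto d\leadsto w,\qquad u_j\leadsto b\leadsto c\leadsto w.$$

Neither the total length nor the total number of chords increases, so both walks are shortest.

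If $c\ne w$ and $d\ne w$, then $e$ and $e'$ are tight for both sources, which is impossible. So assume by symmetry that $c=w\ne d$. Then $e$ is a chord, and $e'$ is tight for $u_i$. Thus $e'$ comes after $e$ in the fixed order, and is also a chord. The path $\Pi_j(w)$ now has at least two chords after $b$, whereas the second walk has at most one. They cannot both be shortest. ∎

The canonical paths to $v$ therefore form a plane tree. It divides the disc into faces, one for each pair of consecutive sources.

For $J=[i:j]$ with $i<j$, let $R_J(v)$ be the closure of the union of the faces between $u_i$ and $u_j$. It is cut off from the disc by the tree path between these two sources. Let $L_J(v)$ be the set of arcs of $H$ that enter $v$ from within $R_J(v)$. We call $v$ *active* for $J$ if $v\in R_J(v)$, or equivalently if $L_J(v)$ is nonempty.

**Lemma 4.3.**

(a) *If $v$ is inactive, then it has the same parent arc for all the sources in $J$. If it is active, then all these parent arcs belong to $L_J(v)$.*

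(b) *If $J'\subseteq J$, then $L_{J'}(v)\subseteq L_J(v)$.*

(c) *Among intervals that overlap only at their ends, an arc belongs to at most two of the sets $L_J(v)$.*

*Proof.* A canonical path from a source in $J$ starts in $R_J(v)$. Once it touches the bounding tree path, it follows $\Pi_i(v)$ or $\Pi_j(v)$ to the end, by Lemma 4.2. If $v$ is outside the region, then this must happen, and those two paths have the same last arc. If $v$ is in the region, then so are both those paths, and our path never leaves it. This proves (a).

Claim (b) holds since $R_{J'}(v)\subseteq R_J(v)$. For (c), the final portion of an arc lies either inside a face or on a tree edge, which borders at most two faces. ∎

### 4.3 Network evaluation

**Theorem 4.4.** *Consider a planar network of disc matrices with nonnegative real entries, of implicit size $M$. Its value has $O(M\log M)$ density nonzeros, and can be computed in time $O(M\log^3M)$.*

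*Proof.* For an interval $J$, define a contracted graph $H_J$ on the active nodes and the sources in $J$. For each arc $e\in L_J(v)$, extend $e$ backwards along parent arcs, through inactive nodes, until an active node or a source is reached. Represent this path by one arc, remembering its length, its number of chords, and its first and last original arcs. Discard the arcs from sources outside $J$.

By Lemma 4.3(a), $H_J$ gives the correct distances and parent arcs for all the sources in $J$.

*Recursion.* We halve the interval $[0:m]$ recursively. Let $J'=[i:j]$ be a half of $J$. Run Dijkstra's algorithm in $H_J$ from $u_i$ and from $u_j$. For a node $v$ of $H_J$, there are two cases.

- *The two parent arcs differ.* Then $L_{J'}(v)$ consists of the arcs of $L_J(v)$ in the clockwise sector from the first parent arc to the second, inclusive.
- *The two parent arcs coincide.* Follow the common arcs back to the node $w$ where the two paths merge. By Lemma 4.2, $v$ lies in $R_{J'}(v)$ exactly when the first original arc after $w$ lies in the corresponding sector at $w$. If it does, then $v$ keeps all its arcs. Otherwise, $v$ becomes inactive.

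One traversal of the forest of common parent arcs decides all the cases and builds $H_{J'}$. It also records, for each node of $H_J$, its nearest active ancestor, possibly the node itself. The graph $H_{[0:m]}$ is obtained from $H$ in the same way.

By Lemma 4.3(c), the graphs on one level have total size $O(M\log M)$. The whole recursion therefore takes time $O(M\log^3M)$.

*Output.* Let $A$ be the value of the network. For $J=[l:l+1]$, put $\Delta(y)=A(l+1,y)-A(l,y)$. The off-diagonal nonzeros in row $l^+$ of $A^\square$ are the jumps of $\Delta$, as $y$ goes around the circle from $l+1$ to $l$. By Lemma 2.4, $\Delta$ is monotone along this route.

The difference of the distances from the two sources is the same at $y$ as at its nearest active ancestor. So the number of jumps is less than the number of nodes of $H_J$. Summing over $l$ by Lemma 4.3(c), we obtain $O(M\log M)$ nonzeros.

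Any value $\Delta(y)$ is found in time $O(\log M)$, by following the recorded ancestors down the recursion. Binary search then locates each jump in time $O(\log^2M)$. The vectors $f$, $g$ need two more runs of Dijkstra's algorithm.

*Real entries.* The algorithm only adds, subtracts and compares numbers derived from the entries. By scaling, it is correct for rational inputs. Consider its run on a real input, up to the stated time bound. The valid inputs with the same nonzero pattern and the same comparison outcomes are defined by rational linear equalities and inequalities, so rational inputs are dense among them. Hence the run terminates within the bound. On this set, both its output and the true value are continuous, so they agree. ∎

## 5 Applications

### 5.1 Iterated Monge products

Gawrychowski et al. [3] showed that the product of two Monge matrices has at most twice as many density nonzeros as its factors together. For $r$ factors, a balanced iteration of this bound loses a factor of order $r$. They observed that a better bound would give a faster algorithm for weighted range LIS queries. Korogi [15] has since solved that problem without bounding the density. We show that the loss is at most logarithmic.

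**Corollary 5.1.** *Let $A_1,\dots,A_r$ be real Monge matrices whose dimensions and numbers of density nonzeros sum to $M$. Then $A_1\odot\dots\odot A_r$ has $O(M\log M)$ density nonzeros, and can be computed implicitly in time $O(M\log^3M)$.*

*Proof.* By adding constants, assume that the factors are nonnegative. Give each factor a tile, with its rows as top nodes and its columns as separate bottom nodes. For each density nonzero, introduce two opposite seaweeds of that weight. In (2), choose $f$ on the top nodes and $g$ on the bottom nodes so that the top-to-bottom block equals the factor.

Add a large constant to each off-diagonal entry whose head is a top node, and to each one whose tail is a bottom node. This only adds two seaweeds per node, so the matrix remains a disc matrix. Now stack the tiles. Shortest top-to-bottom paths use only downward arcs, and Theorem 4.4 applies. ∎

### 5.2 Dynamic grids with two-way edges

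Charalampopoulos, Kociumaka and Mozes [16] used unit-Monge multiplication to maintain distances in a changing alignment dag. Now let every edge of an $n\times n$ grid be usable in both directions, with integer lengths in $[0:W]$. The general planar method of [7] takes time $n^{4/3}\log^{O(1)}n$ per length change or distance query.

Divide the grid by a quadtree, and store for each block the distances within it between its boundary nodes. For a block of side $\ell$, this is a disc matrix of perimeter $O(W\ell)$. It is the value of a network of four children.

A length change affects $O(1)$ blocks per level, so by Theorem 3.5 it takes time $O(Wn\log(Wn))$. For a query, we cover the grid by $O(1)$ blocks per level, having both query nodes on their boundaries. Dijkstra's algorithm on the graph of Lemma 4.1 then takes time $O(Wn\log^2(Wn))$.

## 6 Conclusions

Fast distance multiplication of unit-Monge matrices does not depend on paths running one way, or on there being only two factors. Planarity is enough, and the unit condition can also be dropped at a polylogarithmic cost.

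We do not know whether the logarithmic factor in the size bound of Theorem 4.4 is necessary, or whether its running time can be reduced to the $O(M\log M)$ known for a single product. Our arguments also do not cover tiles with holes.
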